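\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
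\newtheorem{definition}[theorem]{Definition}

\title{\textbf{Rigidity of dg Hecke algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an adjoint semisimple $p$-adic group without compact factors, $U$ a uniform principal congruence subgroup, and $H_U^\bullet$ Schneider's dg Hecke algebra over a field of characteristic $p\geq 5$. Suppose that the residue degree is at least $3$, or that $G$ is split with dual Coxeter numbers at least $7$. We prove that every quasi-isomorphism between two such algebras acts on dg modules as an isomorphism of the pairs $(G,U)$ followed by a character twist. Thus $H_U^\bullet$ alone determines the group, the level and, up to such a twist, the tensor product and the duality on its derived category.
\end{abstract}

\section{Introduction and background}

\subsection{Notation}

We fix a prime $p\geq 5$ and a field $k$ of characteristic $p$. All algebras and functors are $k$-linear. For a $p$-adic Lie group $G$ we write $\Mod(G)$ for the category of smooth representations over $k$, and $D(G)$ for its derived category. For a compact open subgroup $V$ we put $\X_V=\ind_V^G(k)=k[G/V]$.

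Let $F/\mathbb{Q}_p$ be a finite extension with integers $\cO$, uniformizer $\varpi$ and residue degree $f$. Let $\mathbf{G}\neq 1$ be a connected adjoint semisimple $F$-group with no anisotropic simple factor, and let $\fg$ be its Lie algebra. A point $x$ of the building determines the parahoric Lie lattice $\fg_x\subseteq\fg$. Take $x$ to be a special vertex, take $m$ with $\varpi^m\in p\cO$, and put
\[
 \fu=\varpi^m\fg_x,\qquad U=\exp(\fu)\subseteq \mathbf{G}(F).
\]
For split $\mathbf{G}$ this is the kernel of $\mathbf{G}(\cO)\to\mathbf{G}(\cO/\varpi^m)$.

\begin{definition}
A congruence pair is a pair $(G,U)$ with $U$ as above and $G\supseteq U$ a subgroup of finite index in $\mathbf{G}(F)$. It is large if one of the following holds:
\begin{itemize}
\item[(a)] $f\geq 3$;
\item[(b)] $\mathbf{G}$ is split, and each simple factor has dual Coxeter number $h^\vee\geq 7$.
\end{itemize}
\end{definition}

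Case (a) allows every $\mathbf{G}$, split or not. Case (b) allows every $F$; it contains $\mathrm{PGL}_n(\mathbb{Q}_p)$ for $n\geq 7$.

\subsection{What the dg Hecke algebra remembers}

Let $H_U^\bullet$ be the opposite of the dg endomorphism algebra of an injective resolution of $\X_U$. Schneider \cite[Thm.~9]{DGA} proved that a natural dg functor induces an equivalence $D(G)\simeq D(H_U^\bullet)$, under which $\X_U$ becomes the free module. Schneider and Sorensen \cite{SS1} describe the tensor product $\boxtimes$, its unit $\mathbf{U}$ and the duality functor $\Delta$ which $D(H_U^\bullet)$ inherits from $D(G)$. Their aim is an intrinsic description of these structures. Their formulas involve an auxiliary bimodule $H_U^\bullet(2)$, which is constructed from $G$. This leaves open whether the algebra $H_U^\bullet$ determines $\boxtimes$ and $\Delta$ at all, and how much of $(G,U)$ it retains. For the place of such questions in the mod $p$ Langlands program see Harris \cite{Har}.

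Classical Hecke algebras retain little. At a fixed level they do not distinguish sufficiently close local fields \cite{Kaz}. The category of smooth complex representations of $\mathrm{GL}_2(F)$ does not depend on $F$, although the Hecke algebra together with its $L^1$-norm does determine $F$ \cite{Kar}. In characteristic $p$ the closest earlier results concern the case $G=U$, where $H_U^\bullet$ is Koszul dual to the Iwasawa algebra and determines it \cite{Sor,WE}, and the computations of centers in \cite{AS,SS3}.

\subsection{A summary of our main results}

An isomorphism $\alpha:G\to G'$ of topological groups and a smooth character $\chi:G'\to k^\times$ give an equivalence $\chi\otimes\alpha_*:\Mod(G)\to\Mod(G')$. In the following three statements $(G,U)$ and $(G',U')$ are large congruence pairs, possibly over different local fields.

\medskip
\noindent\textbf{Theorem A.} \emph{The dg algebras $H_U^\bullet$ and $H_{U'}^\bullet$ are quasi-isomorphic if and only if $(G,U)\cong(G',U')$. The equivalence $D(G)\to D(G')$ induced by any chain of quasi-isomorphisms is isomorphic to some $\chi\otimes\alpha_*$ with $\alpha(U)=U'$. After a twist by $\chi^{-1}$ it is therefore symmetric monoidal and commutes with duality.}
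\medskip

This is proved in section \ref{sec:dg}. If $G$ has no nontrivial characters, as for $G=\mathrm{PSL}_n(F)$ with $p\nmid n$, it follows that $\boxtimes$, $\mathbf{U}$ and $\Delta$ depend only on the quasi-isomorphism class of $H_U^\bullet$. Theorem A is deduced from a statement about abelian categories (Theorem \ref{main}):

\medskip
\noindent\textbf{Theorem B.} \emph{Every equivalence $\Phi:\Mod(G)\to\Mod(G')$ with $\Phi(\X_U)\cong\X_{U'}$ is isomorphic to some $\chi\otimes\alpha_*$ with $\alpha(U)=U'$.}
\medskip

Let $K$ be the normalizer of $U$. The difficulty is that $\Phi$ is not assumed to be compatible with induction from any subgroup. We first locate $K$ inside the Yoneda algebra $E=\Ext^*_{\Mod(G)}(\X_U,\X_U)$. Let $E_0\subseteq E$ be the finite dimensional subalgebra of classes supported on $K$. The key step is Theorem \ref{conj}:

\medskip
\noindent\textbf{Theorem C.} \emph{Every isomorphism of graded algebras $E'\to E$ carries the subalgebra $H^*(U',k)$ into a conjugate of $E_0$ by a unit of degree zero.}
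\medskip

In section \ref{sec:ind} a deformation argument lifts this to a compatibility of $\Phi$ with $\ind_K^G$. Hence $\Phi$ respects the comonad $k[G/K]\otimes_k-$, and section \ref{sec:tensor} recovers the group from that comonad.

The plan of first proving that a subalgebra is unique up to conjugation is familiar from the rigidity theory of von Neumann algebras (cf.\ \cite{IPV}), though no result from there is used. We rely on the product formula of \cite{OS,Ven} and on the vanishing of corestrictions between uniform groups, which also drives \cite{Koh,SS2}. The orbit counting in Lemma \ref{measure} is adapted from \cite{AS}. We do not treat the pro-$p$ Iwahori subgroup, pairs which are not large, or equivalences which do not respect the objects $\X_U$.

\section{The Yoneda algebra in low degrees}

In this section $(G,U)$ is a large congruence pair and $d=\dim_{\mathbb{Q}_p}G$.

\subsection{Intersections of lattices}

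The group $G$ is unimodular and $\Ad$ is a closed embedding. The normalizer $K$ of $U$ is the stabilizer of $\fu$, so it is compact. We note that
\begin{equation}\label{core}
 \textstyle\bigcap_{g\in G}gKg^{-1}=1.
\end{equation}
Indeed, if the Lie algebra of this compact normal subgroup were nonzero, it would contain a simple ideal of $\fg$. The subgroup would then contain an open part of a root group and, by normality, the whole root group. So it is finite, hence centralized by an open subgroup, hence trivial.

The letters $a,b,c$ denote points of $G/U$, and $o$ is the base point. Put $U_a=aUa^{-1}$ and $\fu_a=\Ad(a)\fu$. Several indices denote an intersection, as in $\fu_{ab}=\fu_a\cap\fu_b$. Since $\Ad(\exp y)=\sum_n(\ad y)^n/n!$, the maps $\exp$ and $\log$ for different $U_a$ agree on overlaps. Thus $U_{ab\dots}=\exp(\fu_{ab\dots})$, and this group is uniform because $[\fu_{ab\dots},\fu_{ab\dots}]\subseteq p\fu_{ab\dots}$ (\cite[Ch.~9]{DDMS}). We regard
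\[
 L_{ab\dots}=\fu_{ab\dots}/p\fu_{ab\dots}
\]
as a Lie algebra over $\cO$ with the \emph{rescaled} bracket $\varpi^{-m}[\ ,\ ]$. Its dimensions and codimensions are always taken over $\mathbb{F}_p$. By Lazard \cite[V.2.2]{Laz} we have, compatibly with restriction,
\[
 H^*(U_{ab\dots},k)=\textstyle\bigwedge^*\Hom_{\mathbb{F}_p}(L_{ab\dots},k).
\]
The \emph{length} $\ell(a,c)=\log_p[\fu_a:\fu_{ac}]$ is symmetric in $a$ and $c$. It vanishes exactly when $aK=cK$.

\begin{lemma}\label{additive}
If $\fu_{ac}\subseteq\fu_b$ then $\ell(a,c)=\ell(a,b)+\ell(b,c)$.
\end{lemma}

\begin{proof}
We may assume $G=\mathbf{G}(F)$. Let $\mathbf{S}$ be a maximal split torus whose apartment contains $x$. Let $R$ be its root system, $\mathbf{Z}$ its centralizer, and $\mathbf{Z}\mathbf{N}$ a minimal parabolic subgroup. For $y$ in the apartment, $\fg_y$ is the sum of its $\mathbf{S}$-weight components. The component of weight zero is independent of $y$ and contains $\mathfrak{s}=X_*(\mathbf{S})\otimes\cO$, and the component of weight $\beta\in R$ is a monotone function of $\beta(y)$ (\cite[\S13.2]{KP}). By the Cartan and Iwasawa decompositions \cite[3.3]{Tit} we may assume that $\fu_a,\fu_c,\fu_b$ are $\varpi^m$ times
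\[
 \fg_x,\qquad \fg_{zx},\qquad \mathfrak{l}=\Ad(n)\fg_{z_1x}
\]
respectively, with $z,z_1\in\mathbf{Z}(F)$ and $n\in\mathbf{N}(F)$.

The elements of $R\cup\{0\}$ are distinct modulo $pX^*(\mathbf{S})$. Indeed, $X^*(\mathbf{S})$ is the root lattice, and in an irreducible root system the difference of two roots is at most four times as long as a shortest nonzero vector of that lattice. By assumption the Lie lattice $\mathfrak{l}$ contains $\mathfrak{s}$. It is therefore stable under $\ad\mathfrak{s}$, and hence is the sum of its weight components. Since $\Ad(n)$ is unipotent for the filtration by the height of weights, $\mathfrak{l}=\fg_{z_1x}$.

Let $v_\beta(z)$ be the $p$-adic valuation of the $\mathbb{Q}_p$-determinant of $z$ on the weight space $\fg_\beta$. The Killing form shows that $v_{-\beta}=-v_\beta$. Our assumption gives $v_\beta(z_1)\leq\max(0,v_\beta(z))$ for all $\beta\in R$, so $v_\beta(z_1)$ lies between $0$ and $v_\beta(z)$. The three lengths are the sums over $\beta>0$ of $|v_\beta(z)|$, $|v_\beta(z_1)|$ and $|v_\beta(z)-v_\beta(z_1)|$, respectively.
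\end{proof}

The map $L_{ac}\to L_a\oplus L_c$ is injective. Hence
\[
 N_{ac}=\ker(L_{ac}\to L_a)
\]
injects into $L_c$. For $j\geq 0$ let $D^j_{ac}=D^j_{ca}$ be the intersection of all $\cO$-Lie subalgebras of codimension at most $j$ in $L_{ac}$. A homomorphism of Lie algebras over $\cO$ maps $D^j$ into $D^j$, as one sees by taking preimages of subalgebras.

\begin{lemma}\label{large}
Suppose $\ell(a,c)>0$.
\begin{itemize}
\item[i.] We have $\dim N_{ac}\geq 3$ and $\dim(N_{ac}\cap D^2_{ac})\geq 2$.
\item[ii.] In case (a) we have $D^2_{ac}=L_{ac}$. In case (b) we have $N_{ac}\cap D^5_{ac}\neq 0$.
\item[iii.] Given $r\geq 0$, if $\ell(a,c)$ is large enough then $D^2_{ac}$ contains the class of an element $w\in p^r\fu_a\cap\fu_c$ with $w\notin p\fu_c$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) every nonzero $\cO/p$-module has dimension at least $3$. This gives i and ii, and iii follows from the elementary divisor theorem.

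In case (b) we may assume that $\fu_c=\fu$ and $\fu_a=\Ad(\lambda(\varpi))^{-1}\fu$ for a dominant cocharacter $\lambda\neq 0$. Let $e_\beta$ be Chevalley root vectors for $\fg_x$. For a positive root $\gamma$ let $w_\gamma\in L_{ac}$ be the class of $p\varpi^{m-1}e_\gamma$. These classes are linearly independent, and $w_\gamma\in N_{ac}$ if $\gamma(\lambda)>0$.

Suppose that $\gamma=\beta_i+\beta_i'$ for $n$ disjoint pairs of positive roots, and that no other sum of two of these $2n+1$ roots is a root. The classes of the $\varpi^me_{\beta_i}$, together with the $w_{\beta_i'}$ and $w_\gamma$, span a Heisenberg algebra over $\mathbb{F}_p$ of dimension $2n+1$ with center $\mathbb{F}_pw_\gamma$. A subalgebra not containing $w_\gamma$ meets it in dimension at most $n$, so has codimension greater than $n$. Therefore $w_\gamma\in D^n_{ac}$.

Among the highest roots of the simple factors choose $\theta$ with $\theta(\lambda)$ maximal. The roots $\beta$ with $\langle\beta,\theta^\vee\rangle=1$ form $h^\vee-2\geq 5$ pairs as above for $\gamma=\theta$. Hence $w_\theta\in N_{ac}\cap D^5_{ac}$, which is ii. Also iii holds, because $\theta(\lambda)\to\infty$ as $\ell(a,c)\to\infty$. One root in each pair is positive on $\lambda$, so $\dim N_{ac}\geq 3$.

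It remains to find a second root $\gamma$ with $\gamma(\lambda)>0$ and $n\geq 2$. If the factor has type $C$, take $\gamma=\epsilon_1+\epsilon_2$ with the pairs $\epsilon_1-\epsilon_j$, $\epsilon_2+\epsilon_j$ for $j\geq 3$. Otherwise take $\gamma=\theta-\beta_0=s_{\beta_0}\theta$ for a simple root $\beta_0$ not orthogonal to $\theta$, and apply $s_{\beta_0}$ to those pairs for $\theta$ which do not contain $\beta_0$. Outside type $A$ this $\gamma$ involves every simple root of the factor. In type $A$ one of the two choices of $\beta_0$ gives $\gamma(\lambda)>0$.
\end{proof}

\subsection{The product formula}

We abbreviate $\X=\X_U$. A class $z\in E^i$ has matrix entries $z_{ab}\in H^i(U_{ab},k)$. They are obtained by restricting to $U_{ab}$ and composing $z$ with the vector $b:k\to\X$ and with the coefficient of $a$. By Shapiro's lemma this identifies $E$ with the space of $G$-equivariant families $(z_{ab})$ supported on finitely many orbits. Decomposing the middle copy of $\X$ into $U_{ac}$-orbits gives (cf.\ \cite[Prop.~5.3]{OS}, \cite[\S2]{Ven})
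\begin{equation}\label{product}
 (zz')_{ac}=\sum_{b\in U_{ac}\backslash G/U}\cores^{U_{abc}}_{U_{ac}}(z_{ab}\cup z'_{bc}).
\end{equation}
Let $s$ be the codimension of the image of $L_{abc}$ in $L_{ac}$. We call it the \emph{corank} of the term indexed by $b$. Let $\kappa_1,\dots,\kappa_s\in H^1(U_{ac},k)$ be independent linear forms vanishing on this image. By the projection formula each $\kappa_i$ annihilates the image of the corestriction. Hence
\begin{equation}\label{divisible}
 \text{the image of $\cores^{U_{abc}}_{U_{ac}}$ consists of multiples of $\kappa_1\wedge\dots\wedge\kappa_s$.}
\end{equation}

Let $E_n$ consist of the families supported in length $n$, and put $E_+=\bigoplus_{n>0}E_n$. Let $\rho:E\to E_0$ be the projection with kernel $E_+$. In degree zero we write $H=E^0$, $H_n=E^0_n$ and $J=E^0_+$. The algebra $H$ has the basis $T_g$ indexed by double cosets. The families supported on the diagonal form the subalgebra $A=H^*(U,k)$. The subalgebra $E_0=A\otimes_kH_0$ is the image of $\Ext^*_{\Mod(K)}(k[K/U],k[K/U])$ under $\ind_K^G$, and each $E_n$ is an $E_0$-bimodule.

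Finally, let $\overline{E}=\bigoplus_n\overline{E}_n$ be the quotient of $E$ obtained by restricting each alternating form $z_{ac}$ to $D^2_{ac}$. Its degree zero part is $H$, and each $\overline{E}_n$ is again an $E_0$-bimodule.

\begin{lemma}\label{basic}
\begin{itemize}
\item[i.] In total degree at most $2$ the product descends to $\overline{E}$, and there it is additive for the length. In particular $H=\bigoplus_nH_n$ is a graded algebra.
\item[ii.] In total degree at most $2$ the map $\rho$ is multiplicative.
\item[iii.] The summand of $E^1$ supported on a double coset $g$ has dimension $d$ and equals $A^1T_g+T_gA^1$. If $T_g\in J$ then $xT_g=0$ for some nonzero $x\in A^1$.
\item[iv.] For $z\in E^d$ we have $zH_n=0$ for all large $n$. Moreover $J=\{h\in H:E_0^dh=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
i. By \eqref{divisible} only terms of corank $s\leq 2$ contribute. For $s=1,2$ the forms $\kappa_i$ vanish on $D^2_{ac}$, so these terms die in $\overline{E}$. For $s=0$ we have $\fu_{ac}\subseteq\fu_b$. Then Lemma \ref{additive} applies, and $D^2_{ac}$ maps to $D^2_{ab}$ and to $D^2_{bc}$.

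ii. A term with $\ell(a,c)=0$ and $\ell(a,b)>0$ has corank $\dim N_{ab}\geq 3$.

iii. The map $L_{ac}\to L_a\oplus L_c$ is injective, and $L_{ac}\to L_a$ is not surjective if $\ell(a,c)>0$.

iv. The entry $(zT_g)_{oo}$ is the corestriction of the entry of $z$ on the inverse double coset. Corestriction is bijective in degree $d$ (\cite[I.4.5]{Ser}). So $z=0$ if and only if $(zh)_{oo}=0$ for all $h\in H$. By i it follows that $zH_n=0$ whenever $z$ is supported in lengths less than $n$. In particular $E_0^dJ=0$, while $H_0$ acts faithfully on $E_0^d=A^d\otimes_kH_0$.
\end{proof}

\section{Isomorphisms of Yoneda algebras}\label{sec:yoneda}

Let $(G',U')$ be a second large congruence pair. Objects attached to it carry a prime. We fix an isomorphism of graded algebras $E'\cong E$ and treat it as an identification. Comparing top degrees gives $d'=d$.

\subsection{The ideal $J$}

\begin{proposition}\label{ideal}
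We have $J'=J$, and the map $A'^1\otimes_kH_0\to E_0^1$ sending $x\otimes h$ to $\rho(x)h$ is bijective.
\end{proposition}

\begin{proof}
The space $E_0^d$ is finite dimensional. So Lemma \ref{basic}.iv, applied to both pairs, shows that $H'_n\subseteq J$ for large $n$. Hence $I=\rho(J')$ is a nilpotent ideal of $H_0$. Choose $T'_{g_1},\dots,T'_{g_r}\in J'$ whose images form a basis of $I$. By Lemma \ref{basic}.iii,
\[
 \rho(E'^1_+)=\rho(A'^1)I+I\rho(A'^1)=\sum_{i=1}^r\rho(A'^1T'_{g_i}+T'_{g_i}A'^1)
\]
has dimension at most $dr$. By Lemma \ref{basic}.ii it contains $\rho(E^1J')=A^1\otimes_kI$, which has dimension $dr$. Therefore $\rho(E'^1_+)=E_0^1I$, and
\[
 E_0^1=\rho(A'^1)H_0+E_0^1I.
\]
As $I$ is nilpotent, the map in the statement is surjective. It is then bijective for dimension reasons. Every $T'_g\in J'$ is annihilated on the left by a nonzero $x\in A'^1$, so injectivity forces $\rho(T'_g)=0$. Thus $J'\subseteq J$, and equality follows by symmetry.
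\end{proof}

\subsection{A vanishing theorem}

Let $S=\bigoplus_nS_n$ be the ring of polynomial functions on $A'^1$, and let $\xi'\in A'^1\otimes S_1$ be the canonical element. We put
\[
 \xi=\rho(\xi')\in E_0^1\otimes S_1,\qquad \partial z=\xi z-(-1)^{\deg z}z\xi .
\]
Since $\xi'^2=0$ we have $\xi^2=0$. So $\partial$ is a differential on $E_n\otimes S$ and on $\overline{E}_n\otimes S$.

For $t\in A'^1\otimes\bar k$ we view the specialization $\xi_t$ as a square matrix indexed by $K/U$ with entries in $A^1\otimes\bar k=\Hom(L_o,\bar k)$. The equation $\xi_t^2=0$ says that the scalar matrices $\xi_t(w)$, for $w\in L_o$, commute. Hence $\xi_t$ is conjugate to a triangular matrix. We call its diagonal entries $\omega\in\Hom(L_o,\bar k)$ the eigenvalues of $\xi_t$.

\begin{lemma}\label{eigen}
Let $W\subseteq L_o$ be a subspace. The $t$ for which some eigenvalue of $\xi_t$ vanishes on $W$ lie in a closed subset of codimension at least $\dim W$. In particular $\det\xi(w)\neq 0$ in $S$ for every $w\neq 0$.
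\end{lemma}

\begin{proof}
The pairs $(t,\omega)$ with $\omega$ an eigenvalue of $\xi_t$ form a closed cone $\Sigma$. If $(t,0)\in\Sigma$ then $\xi_t$ kills a nonzero column vector. This vector is the column at $o$ of an element $h\in H_0\otimes\bar k$, and $\xi_th=0$ by equivariance. Proposition \ref{ideal} gives $t=0$. Hence the projection $(t,\omega)\mapsto\omega$ is finite on $\Sigma$. The part of $\Sigma$ where $\omega|_W=0$ therefore has dimension at most $d-\dim W$.
\end{proof}

\begin{proposition}\label{vanishing}
For $n>0$ the complexes $(E_n\otimes S,\partial)$ and $(\overline{E}_n\otimes S,\partial)$ have no cohomology in degrees $0$ and $1$.
\end{proposition}

\begin{proof}
Fix $a,c$ with $\ell(a,c)=n$. Put $D=L_{ac}$ in the first case and $D=D^2_{ac}$ in the second. It suffices to treat the summand $B$ supported on the $G$-translates of $aK/U\times cK/U$. Let $\widetilde B$ be the space of all matrices with this index set and with entries in $\bigwedge^*\Hom(D,k)$. Then $B=\widetilde B^\Gamma$ for the finite group $\Gamma=(aKa^{-1}\cap cKc^{-1})/U_{ac}$. This group acts freely on the index set, so $\widetilde B$ is a free $k[\Gamma]$-module in each degree. Consequently $(B\otimes\bar k,\partial_t)$ is exact whenever $(\widetilde B\otimes\bar k,\partial_t)$ is.

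Triangularize $\xi_t$ on both sides. Then $\widetilde B\otimes\bar k$ acquires a filtration with graded pieces
\[
 \textstyle\big(\bigwedge^*\Hom(D,\bar k),\ (\omega_a-\omega_c)|_D\wedge-\big),
\]
where $\omega_a$ and $\omega_c$ are eigenvalues of $\xi_t$, transported to $L_a$ and $L_c$. Such a piece is exact unless $\omega_a=\omega_c$ on $D$. In that event $\omega_c$ vanishes on the image of $N_{ac}\cap D$ in $L_c$, which has dimension at least $2$ by Lemma \ref{large}.i. So by Lemma \ref{eigen} the cohomology of the bounded complex $B\otimes S$ of finite free $S$-modules is supported in codimension at least $2$.

Its $h^0$ is a torsion submodule of a free module, and so vanishes. Its $h^1$ embeds in $(B^1\otimes S)/(B^0\otimes S)$. This module has projective dimension at most $1$, so its associated primes have height at most $1$. Hence $h^1=0$.
\end{proof}

\subsection{The conjugation theorem}

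\begin{theorem}\label{conj}
There is a unit $u\in 1+J$ of $H$ with $u^{-1}\xi'u=\xi$. In particular $u^{-1}A'u\subseteq E_0$.
\end{theorem}

\begin{proof}
In the first three steps all equations are read in $\overline{E}$, where we may use Lemma \ref{basic}.i.

\emph{Step 1: A formal solution.} We construct $u_n\in H_n$, with $u_0=1$, such that the formal sum $u=\sum_nu_n$ satisfies $\xi'u=u\xi$. Suppose that $u_{<n}=u_0+\dots+u_{n-1}$ has been found such that $\varepsilon=\xi'u_{<n}-u_{<n}\xi$ is supported in lengths at least $n$. From $\xi'^2=\xi^2=0$ we get $\xi'\varepsilon+\varepsilon\xi=0$. The component of length $n$ of this equation is $\partial\varepsilon_n=0$. By Proposition \ref{vanishing} and homogeneity in $S$ we have $\varepsilon_n=-\partial u_n$ for some $u_n\in H_n$. This continues the induction.

\emph{Step 2: The sum is finite.} Choose $r$ such that $p^r\fu_a\subseteq p\fu_{ab}$ whenever $\xi'_{ab}\neq 0$. For $\ell(a,c)$ large take $w$ as in Lemma \ref{large}.iii. It maps to zero in $L_{ab}$ for all such $b$. So $(\xi'u)_{ac'}(w)=0$, and hence $(u\xi)_{ac'}(w)=0$, for every $c'\in cK/U$. In other words the row vector $(u_{ac'})_{c'}$ is annihilated by the matrix $\xi(w)$ formed at $c$. As $w\neq 0$ in $L_c$, Lemma \ref{eigen} gives $u_{ac}=0$. Thus $u\in H$.

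\emph{Step 3: It is a unit.} Interchanging left and right in the two steps above yields $v\in 1+J$ with $v\xi'=\xi v$. Then $\partial(vu-1)=0$, so $vu=1$ by Proposition \ref{vanishing}. Now $1-uv$ is an idempotent in the positively graded ideal $J$, hence zero.

\emph{Step 4: Passage from $\overline{E}$ to $E$.} In $E^1\otimes S_1$ we have $u^{-1}\xi'u=\xi+y$, where $\rho(y)=0$ and each $y_{ac}$ vanishes on $D^2_{ac}$. In case (a) this means $y=0$. In case (b) we use the equation
\begin{equation}\label{ysquare}
 \xi y+y\xi+y^2=0 .
\end{equation}
Let $\ell(a,c)>0$ and choose $0\neq w\in N_{ac}\cap D^5_{ac}$. We claim that contraction with $w$ kills $(y^2)_{ac}$.

Each entry of $y$ is a linear combination of forms which vanish on some $\cO$-subalgebra of codimension at most $2$. So it suffices to consider a term $\cores(\eta_1\wedge\eta_2)$ of corank $s\leq 2$ in which $\eta_1$ and $\eta_2$ vanish on an $\cO$-subalgebra $\mathfrak{h}\subseteq L_{abc}$ of codimension at most $4$. If $s=2$, the term is a multiple of $\kappa_1\wedge\kappa_2$, and $\kappa_i(w)=0$. If $s\leq 1$, the image of $\mathfrak{h}$ in $L_{ac}$ has codimension at most $5$ and so contains $w$. This settles $s=0$. For $s=1$ the kernel of $L_{abc}\to L_{ac}$ is a line, and after a linear change we may assume that $\eta_2$ vanishes on it. Then $\eta_2=\res(\zeta)$ for a form $\zeta$ with $\zeta(w)=0$. The term equals $\cores(\eta_1)\wedge\zeta$, a multiple of $\kappa_1\wedge\zeta$. This proves the claim.

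Contraction with $w$ also kills $(\xi y)_{ac}$, because $w$ maps to zero in $L_a$ and lies in $D^2_{ac}$. All this applies equally to every $c'\in cK/U$. So \eqref{ysquare} shows that the row vector $(y_{ac'})_{c'}$ is annihilated by $\xi(w)$. By Lemma \ref{eigen} it is zero.
\end{proof}

\section{Recovering compact induction}\label{sec:ind}

Let $\Psi:\Mod(G')\to\Mod(G)$ be an equivalence with an isomorphism $\Psi(\X_{U'})\cong\X$. It identifies $E'$ with $E$, so section \ref{sec:yoneda} applies. We alter the isomorphism by the unit from Theorem \ref{conj}, and so assume from now on that $\xi'=\xi$.

\subsection{Cochains}

Give $\End_k(\X)$ the topology of pointwise convergence, and let $\cC^j$ be the space of continuous maps $G^j\to\End_k(\X)$. The product and the differential
\begin{align*}
 (\phi\psi)(g_1,\dots,g_{i+j})&=\phi(g_1,\dots,g_i)\,\psi(g_{i+1},\dots,g_{i+j}),\\
 (\mathrm{d}\phi)(g_0,\dots,g_j)&=g_0\phi(g_1,\dots,g_j)+\sum_{i=1}^j(-1)^i\phi(\dots,g_{i-1}g_i,\dots)+(-1)^{j+1}\phi(g_0,\dots,g_{j-1})g_j
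\end{align*}
make $\cC$ a dg algebra. The smooth parts of the spaces $C^\infty(G^{j+1},\X)$ form an injective resolution of $\X$, and $\cC$ arises from it by applying $\Hom_{\Mod(G)}(\X,-)$. Thus $h^*(\cC)=E$. The products agree up to a sign depending only on the degrees, which does not affect the equations below.

Define $\cC_K$ in the same way for the $K$-representation $M=k[K/U]$. Choose representatives $\dot v$ for the cosets $v\in G/K$, with $1$ representing $K$. Write $g\dot v=\dot w\,\kappa(g,v)$ with $w=gv$ and $\kappa(g,v)\in K$. Then $\X=\bigoplus_v\dot vM$, and the formula
\[
 \phi(g_1,\dots,g_j)(\dot vx)=\dot w\,\phi\big(\kappa(g_1,g_2\cdots g_jv),\dots,\kappa(g_j,v)\big)x,\qquad w=g_1\cdots g_jv,
\]
embeds $\cC_K$ into $\cC$ as a dg subalgebra. Restricting cochains to $K$ and to $M$ shows that this induces the inclusion $E_0\subseteq E$. Hence $h^*(\cC/\cC_K)=E_+$ as an $E_0$-bimodule.

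\subsection{Lifting to all orders}

Put $\Lambda=k[[U']]$, with maximal ideal $\fm$, and $\Lambda_n=\Lambda/\fm^n$. Since $U'$ is uniform, $\operatorname{gr}\Lambda=S$ (\cite[Thm.~7.24]{DDMS}). Consider
\[
 Y_n=\Psi(\ind_{U'}^{G'}\Lambda_n),
\]
a $G$-representation with a commuting right action of $\Lambda_n$. For every $\Lambda_n$-module $W$ we have $\Psi(\ind_{U'}^{G'}W)=Y_n\otimes_{\Lambda_n}W$. So $Y_n$ is flat, hence free, over $\Lambda_n$. We choose compatible $\Lambda$-linear identifications $Y_n=\X\otimes_k\Lambda_n$ lifting the given one for $n=1$. An element $g\in G$ then acts as $g+\mu(g)$, where
\[
 \mu\in\cC^1\hotimes\fm,\qquad \mathrm{d}\mu+\mu^2=0 .
\]
The linear term of $\mu$ is a cocycle representing $\xi'=\xi$. A change of the identifications conjugates $g+\mu(g)$ by an element of $1+\cC^0\hotimes\fm$.

\begin{lemma}\label{gauge}
The identifications can be chosen such that $\mu\in\cC_K^1\hotimes\fm$.
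\end{lemma}

\begin{proof}
Since $\xi\in E_0^1\otimes S_1$, this can be achieved modulo $\fm^2$. Suppose that $\mu=\nu+\delta$ with $\nu\in\cC^1_K\hotimes\fm$ and $\delta\in\cC^1\hotimes\fm^n$, where $n\geq 2$. Modulo $\cC_K$ and $\fm^{n+2}$ we have
\[
 \mathrm{d}\delta+\nu\delta+\delta\nu=0 .
\]
In order $n$ this says that the leading term of $\delta$ defines a class $[\delta]\in E^1_+\otimes S_n$. In order $n+1$ it says that $\partial[\delta]=0$. By Proposition \ref{vanishing} we have $[\delta]=\partial q$ with $q\in J\otimes S_{n-1}$. Lift $q$ to $\tilde q\in J\otimes\fm^{n-1}$. Conjugation by $1+\tilde q$ fixes each $g$, and modulo $\fm^{n+1}$ it adds $\tilde q\nu-\nu\tilde q$ to $\mu$. It therefore makes $[\delta]$ zero. A further conjugation by an element of $1+\cC^0\otimes\fm^n$ moves $\mu$ into $\cC^1_K$ modulo $\fm^{n+1}$. The product of the conjugating elements converges.
\end{proof}

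\begin{theorem}\label{induction}
There is an isomorphism of topological algebras $h:k[[K]]\to k[[K']]$ such that $\Psi\circ\ind_{K'}^{G'}\cong\ind_K^G\circ\, h^*$.
\end{theorem}

\begin{proof}
By Lemma \ref{gauge} the subspace $M_n=M\otimes_k\Lambda_n$ of $Y_n$ is $K$-stable, and $Y_n=\ind_K^GM_n$. Put $\Lambda'=k[[K']]$ and $I'=\fm\Lambda'$. Since $\ind_{U'}^{K'}\Lambda_n=\Lambda'/I'^n$, the right action of $\Lambda$ on $Y_n$ extends to $\Lambda'$. We first show that it preserves $M_n$.

An element $\sigma\in K'$ acts on $\X\otimes\Lambda_n$ by the automorphism $\lambda\mapsto\lambda^\sigma=\sigma^{-1}\lambda\sigma$ of $\Lambda$, followed by some $\phi\in\cC^0\hotimes\Lambda$. That it commutes with $G$ means
\[
 \mathrm{d}\phi+\mu\phi-\phi\mu^\sigma=0 .
\]
The constant term $\phi_0$ is a unit of $H$ with $\xi\phi_0=\phi_0\xi^\sigma$. Hence $\xi\rho(\phi_0)=\rho(\phi_0)\xi^\sigma$. Suppose that the image of $\phi$ in $(\cC^0/\cC^0_K)\hotimes\Lambda$ is nonzero. Its leading term is then a nonzero element $q\in J\otimes S_n$ for some $n$, and the next order of the equation gives $\xi q=q\xi^\sigma$. So $\partial(q\rho(\phi_0)^{-1})=0$, contrary to Proposition \ref{vanishing}. Thus $\phi\in\cC^0_K\hotimes\Lambda$, and $\sigma$ preserves $M_n$.

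In particular $H_0'\subseteq H_0$. Both are complements of $J=J'$, so they are equal. Hence $M$ is free of rank one over $k[K'/U']$. By Nakayama's lemma and a dimension count, $M_\infty=\varprojlim M_n$ is a free right $\Lambda'$-module of rank one. The action of $K$ on it is given by a continuous homomorphism $h:k[[K]]\to\Lambda'$. For a $\Lambda'/I'^n$-module $W$ we obtain
\[
 \Psi(\ind_{K'}^{G'}W)=Y_n\otimes_{\Lambda'}W=\ind_K^G(M_n\otimes_{\Lambda'}W)=\ind_K^G(h^*W),
\]
and this extends to all smooth $W$ by passing to unions.

It remains to show that $h$ is bijective. Let $I$ be the kernel of $k[[K]]\to k[K/U]$. The map $h$ induces an isomorphism $k[[K]]/I\cong\Lambda'/I'=:M'$. The functor $h^*$ is injective on $\Ext^1_{\Mod(K')}(M',M')$, because $\Psi\circ\ind_{K'}^{G'}$ is. That is, the map
\[
 \Hom_{K'}(I'/I'^2,M')\longrightarrow\Hom_K(I/I^2,M')
\]
is injective. Since $M'$ is a cogenerator for $k[K'/U']$-modules, $I/I^2\to I'/I'^2$ is surjective. So $h$ induces surjections $I^n/I^{n+1}\to I'^n/I'^{n+1}$. Both sides have dimension $[K:U]\dim S_n$, and therefore $h$ is an isomorphism.
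\end{proof}

\section{Recovering the tensor product and the group}\label{sec:tensor}

Put $\Omega=G/K$. Let $\cP\subseteq\Mod(G)$ be the full subcategory with objects $k[\Omega^n]$ for $n\geq 0$. Let $\mathcal{V}$ be the set of pointwise stabilizers of the finite $K$-stable subsets of $\Omega$ containing the base point. These groups are normal in $K$, and by \eqref{core} they form a neighborhood basis of $1$. For $V\in\mathcal{V}$ the representation $\X_V$ is a summand of an object of $\cP$. In particular $\cP$ generates $\Mod(G)$.

\begin{lemma}\label{measure}
Let $Y$ run either over $\cP$ or over $\Mod(G)$.
\begin{itemize}
\item[i.] Let $\alpha\in\Aut(G)$, and let $\eta:Y\to Y$ be a nonzero natural $k$-linear map such that $\eta\sigma=\alpha(\sigma)\eta$ for all $\sigma$ in some open subgroup. Then $\alpha$ is conjugation by a unique $g_0\in G$, and $\eta\in k\,g_0$.
\item[ii.] Every natural $G$-map $k[\Omega^r]\otimes_kY\to k[\Omega^s]\otimes_kY$ has the form $\phi\otimes 1$.
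\end{itemize}
\end{lemma}

\begin{proof}
i. The map $\eta$ is determined by the compatible elements $\eta_V=\eta(1V)\in k[G/V]$ for $V\in\mathcal{V}$. For a small open pro-$p$ subgroup $C$ they are all invariant under the action $g\mapsto\alpha(\sigma)g\sigma^{-1}$ of $\sigma\in C$. Suppose that $gV$ occurs in $\eta_V$, and shrink $C$ so that it preserves $gV$. For every $V_1\subseteq V$ in $\mathcal{V}$ the coefficient of $gV$ is the sum of the coefficients of $\eta_{V_1}$ on $gV/V_1$. As $k$ has characteristic $p$, the group $C$ must have a fixed point in $gV/V_1$. By compactness it has a fixed point $g_0\in gV$. The derivative of $\alpha$ is then $\Ad(g_0)$. Since $\Ad$ is injective, this determines $g_0$ and shows that $\alpha$ is conjugation by $g_0$. So every $\eta_V$ is a multiple of $g_0V$.

ii. The matrix entries of such a map, indexed by $\Omega^s\times\Omega^r$, satisfy the hypothesis of i with $\alpha=1$. They are therefore scalars.
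\end{proof}

\begin{theorem}\label{main}
Let $\Phi:\Mod(G)\to\Mod(G')$ be an equivalence with $\Phi(\X_U)\cong\X_{U'}$. Then $\Phi\cong\chi\otimes\alpha_*$ for a character $\chi$ and an isomorphism $\alpha:G\to G'$ with $\alpha(U)=U'$. Here $\chi$ is unique, and $\alpha$ is unique up to conjugation by $K'$.
\end{theorem}

\begin{proof}
The comonad $T=\ind_K^G\circ\res$ is $k[\Omega]\otimes_k-$. Its counit and comultiplication are induced by $\Omega\to\Omega^0$ and by the diagonal. Apply Theorem \ref{induction} to a quasi-inverse of $\Phi$. Since $h^*$ is an equivalence, passing to right adjoints gives an isomorphism $\Phi T\cong T'\Phi$ compatible with the comonad structures. By iteration we get
\[
 \Theta_n:\Phi(k[\Omega^n]\otimes_kY)\xrightarrow{\;\cong\;}k[\Omega'^n]\otimes_k\Phi(Y).
\]
By Lemma \ref{measure}.ii the rule $\Theta_s\circ\Phi(\phi\otimes1)=(\phi'\otimes 1)\circ\Theta_r$ defines a bijection $\phi\mapsto\phi'$ from the morphisms of $\cP$ to those of $\cP'$. It respects composition, tensor products, the counit and the diagonal.

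It also respects the symmetry. Indeed, let $\varsigma_n:k[\Omega]\otimes k[\Omega^n]\to k[\Omega^n]\otimes k[\Omega]$ be the flip. The maps $\varsigma_n'$ differ from the flips for $\Omega'$ by a natural automorphism of the functor $k[\Omega']\otimes-$ on $\cP'$. By Lemma \ref{measure}.ii this automorphism is determined by its value at $n=0$, which is the identity.

So $\phi\mapsto\phi'$ respects all \emph{coordinate maps} $\Omega^r\to\Omega^s$, by which we mean those which permute, repeat or omit coordinates. In particular it respects the coalgebra structure of $k[\Omega^n]$. The $G$-equivariant comodule endomorphisms of this coalgebra are the multiplications by invariant functions. Among them the primitive idempotents are the projections $e_O$ onto the orbits $O\subseteq\Omega^n$. We thus obtain bijections $O\mapsto O'$ from $G\backslash\Omega^n$ to $G'\backslash\Omega'^n$ which commute with all coordinate maps.

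Say that two tuples correspond if their orbits do. If $x$ corresponds to $x'$, then every extension of either tuple corresponds to some extension of the other. Moreover $x_i=x_j$ if and only if $x_i'=x_j'$. The sets $\Omega$ and $\Omega'$ are countable, so the usual back-and-forth argument gives a bijection $\Omega\to\Omega'$ which carries each $O$ onto $O'$. By \eqref{core} and the compactness of $K$, the group $G$ is a closed topological subgroup of the symmetric group of $\Omega$. Hence it is the group of all permutations which preserve every orbit $O$. The same holds for $G'$, and we get an isomorphism $\alpha:G\to G'$.

Identify $(G,\Omega)$ with $(G',\Omega')$ in this way. Then $\phi\mapsto\phi'$ fixes the coordinate maps and the $e_O$. It follows that it fixes every $\phi$. Namely, if $\phi(x)=\sum_{i=1}^nc_iy_i$ for tuples $x$ and $y_i$, and $O$ is the orbit of $(x,y_1,\dots,y_n)$, then
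\[
 \phi\circ\pr_0\circ\, e_O=\sum_{i=1}^nc_i\pr_i\circ\, e_O .
\]
The same equation holds for $\phi'$, so $\phi'(x)=\phi(x)$.

Taking $Y=k$, we see that the $\Theta_n$ form an isomorphism between the restrictions to $\cP$ of $\Phi$ and of $-\otimes_k\Phi(k)$. Both functors preserve colimits, and the generating subcategory $\cP$ is dense by the Gabriel--Popescu theorem. So they are isomorphic on $\Mod(G)$. Since $\Phi$ is essentially surjective, $\chi=\Phi(k)$ is one dimensional. Thus $\Phi\cong\chi\otimes\alpha_*$.

The character $\chi$ is trivial on pro-$p$ groups, so $\X_{\alpha(U)}\cong\X_{U'}$. An endomorphism of $\X_{U'}$ which factors through $\X_{\alpha(U)}$ has zero diagonal entries unless $U'$ fixes a point of $G'/\alpha(U)$. So $U'$ lies in a conjugate of $\alpha(U)$, and vice versa. By unimodularity the two groups are conjugate, and we may arrange $\alpha(U)=U'$. Uniqueness follows from $\chi=\Phi(k)$ and Lemma \ref{measure}.i.
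\end{proof}

\begin{corollary}
The isomorphism classes of autoequivalences of $\Mod(G)$ which fix the class of $\X_U$ form the group
\[
 \Hom(G,k^\times)\rtimes\big(\Aut(G,U)/K\big),
\]
where $\Hom$ denotes smooth characters and $\Aut(G,U)$ is the stabilizer of $U$ in $\Aut(G)$.
\end{corollary}

By contrast, the classical Hecke algebra $H$ is graded by Lemma \ref{basic}.i, and so has a one parameter group of automorphisms.

\section{Application to dg Hecke modules}\label{sec:dg}

\begin{proof}[Proof of Theorem A]
Isomorphic pairs have quasi-isomorphic dg Hecke algebras. Conversely, a chain of quasi-isomorphisms induces an equivalence $D(H_U^\bullet)\simeq D(H_{U'}^\bullet)$ which preserves the free module. Through \cite[Thm.~9]{DGA} it gives an equivalence $\Phi:D(G)\to D(G')$ with $\Phi(\X_U)\cong\X_{U'}$. All functors involved come from dg functors, so $\Phi$ lifts to the derived $\infty$-categories.

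For $Z$ in $D(G)$ we have $h^i(Z)=\varinjlim_V\Hom_{D(G)}(\X_V,Z[i])$, where $V$ runs over the open subgroups of $U$. Each $\X_V$ is a finite successive extension of copies of $\X_U$. Hence $Z\in D^{\geq 0}(G)$ if and only if $\Hom_{D(G)}(\X_U,Z[i])=0$ for all $i<0$. It follows that $\Phi$ is $t$-exact. By Theorem \ref{main} its restriction to the hearts is some $\chi\otimes\alpha_*$ with $\alpha(U)=U'$. A $t$-exact equivalence between the derived $\infty$-categories of two Grothendieck categories is determined by its restriction to the hearts (\cite[Thm.~C.5.4.9]{SAG}). Therefore $\Phi\cong\chi\otimes\alpha_*$ on $D(G)$. Finally, $\alpha_*$ is symmetric monoidal, and so commutes with $R\underline{\Hom}(-,k)$.
\end{proof}

In the notation of \cite{SS1} the last assertion takes the following form.

\begin{corollary}
Let $\varphi_*:D(H_U^\bullet)\to D(H_{U'}^\bullet)$ be induced by a chain of quasi-isomorphisms of dg algebras. Then $\mathbf{L}=\varphi_*(\mathbf{U})$ is $\boxtimes$-invertible, and there are natural isomorphisms
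\[
 \varphi_*(M^\bullet\boxtimes N^\bullet)\boxtimes\mathbf{L}\simeq\varphi_*M^\bullet\boxtimes\varphi_*N^\bullet,
 \qquad
 \varphi_*\Delta(M^\bullet)\simeq\Delta(\varphi_*M^\bullet)\boxtimes\mathbf{L}\boxtimes\mathbf{L}.
\]
If $G$ has no nontrivial smooth character with values in $k^\times$, then $\mathbf{L}$ is the unit object.
\end{corollary}

\begin{thebibliography}{DDMS}

\bibitem[AS]{AS}
Ardakov K., Schneider P.: \emph{The Bernstein center in natural characteristic}. Proc.\ Steklov Inst.\ Math.\ 320 (2023).

\bibitem[DDMS]{DDMS}
Dixon J., du Sautoy M., Mann A., Segal D.: \emph{Analytic pro-$p$ groups}. 2nd ed., Cambridge Univ.\ Press 1999.

\bibitem[Har]{Har}
Harris M.: \emph{Speculations on the mod $p$ representation theory of $p$-adic groups}. Ann.\ Fac.\ Sci.\ Toulouse Math.\ 25, 403--418 (2016).

\bibitem[IPV]{IPV}
Ioana A., Popa S., Vaes S.: \emph{A class of superrigid group von Neumann algebras}. Ann.\ of Math.\ 178, 231--286 (2013).

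\bibitem[KP]{KP}
Kaletha T., Prasad G.: \emph{Bruhat--Tits theory: a new approach}. Cambridge Univ.\ Press 2023.

\bibitem[Kar]{Kar}
Karemaker V.: \emph{Hecke algebras for $\mathrm{GL}_n$ over local fields}. arXiv:1510.06606.

\bibitem[Kaz]{Kaz}
Kazhdan D.: \emph{Representations of groups over close local fields}. J.\ Analyse Math.\ 47, 175--179 (1986).

\bibitem[Koh]{Koh}
Kohlhaase J.: \emph{Smooth duality in natural characteristic}. Adv.\ Math.\ 317, 1--49 (2017).

\bibitem[Laz]{Laz}
Lazard M.: \emph{Groupes analytiques $p$-adiques}. Publ.\ Math.\ IH\'ES 26 (1965).

\bibitem[SAG]{SAG}
Lurie J.: \emph{Spectral algebraic geometry}. Book manuscript, 2018.

\bibitem[OS]{OS}
Ollivier R., Schneider P.: \emph{The modular pro-$p$ Iwahori-Hecke $\Ext$-algebra}. Proc.\ Symp.\ Pure Math.\ 101, 255--308 (2019).

\bibitem[DGA]{DGA}
Schneider P.: \emph{Smooth representations and Hecke modules in characteristic $p$}. Pacific J.\ Math.\ 279, 447--464 (2015).

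\bibitem[SS1]{SS1}
Schneider P., Sorensen C.: \emph{dg-Hecke duality and tensor products}. arXiv:2305.08795.

\bibitem[SS2]{SS2}
Schneider P., Sorensen C.: \emph{Derived smooth induction with applications}. arXiv:2402.01504.

\bibitem[SS3]{SS3}
Schneider P., Sorensen C.: \emph{On the graded center of $D(G)^c$}. arXiv:2608.23427.

\bibitem[Ser]{Ser}
Serre J.-P.: \emph{Galois cohomology}. Springer 1997.

\bibitem[Sor]{Sor}
Sorensen C.: \emph{Koszul duality for Iwasawa algebras modulo $p$}. arXiv:1902.09632.

\bibitem[Tit]{Tit}
Tits J.: \emph{Reductive groups over local fields}. Proc.\ Symp.\ Pure Math.\ 33, Part 1, 29--69 (1979).

\bibitem[Ven]{Ven}
Venkatesh A.: \emph{Derived Hecke algebra and cohomology of arithmetic groups}. Forum Math.\ Pi 7, e7 (2019).

\bibitem[WE]{WE}
Wang-Erickson C.: \emph{Higher Yoneda product structures and Iwasawa algebras modulo $p$}. arXiv:2101.06295.

\end{thebibliography}
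\end{document}
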